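\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ther}{Theorem}
\renewcommand{\thether}{\Alph{ther}}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\begin{document}

\title{Short Proofs of the Definable Kirszbraun and Helly Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschenbrenner and Fischer showed that in a definably complete expansion of an ordered field, a definable Lipschitz map $S\to R^n$, where $S\subseteq R^m$, extends definably to $R^m$ without increase of the Lipschitz constant. We give a short proof which needs nothing beyond the least upper bound property and the expansion of squares. The value of the extension at each point is obtained by minimizing one explicit function. The lemma that provides the minimum also gives a short proof of their definable version of Helly's Theorem.
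\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $S\subseteq\R^m$, and let $f\colon S\to\R^n$ be $L$-Lipschitz with respect to the Euclidean norms. By a theorem of Kirszbraun \cite{Kirszbraun}, $f$ is the restriction of an $L$-Lipschitz map $\R^m\to\R^n$. The classical proofs enlarge the domain by one point at a time (see \cite{Gutev} for a survey), and so they give no control over the resulting map. In particular, they leave open a question of C.~Miller: can the extension be taken semialgebraic if $f$ is?

Aschenbrenner and Fischer \cite{AF} answered this question in a very general setting. Let $\mathfrak R$ be an expansion of a real closed ordered field $R$. It is called {\bf definably complete} if each non-empty definable subset of $R$ with an upper bound has a supremum in $R$. All o-minimal expansions of $R$ and all expansions of the real field have this property. The main theorem of \cite{AF} reads as follows.

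\begin{ther}\label{thm:Kirszbraun}
Let $\mathfrak R$ be definably complete, let $S\subseteq R^m$, and let $L\in R$, $L\geq 0$. Every definable $L$-Lipschitz map $f\colon S\to R^n$ is the restriction of a definable $L$-Lipschitz map $F\colon R^m\to R^n$.
\end{ther}

The proof in \cite{AF} follows Bauschke and Wang \cite{BW}. It passes to monotone set-valued maps, and requires definable versions of the separation theorem, Fenchel duality, and the proximal average. The shortest route known to us is a later one, over $\R$. Azagra, Le Gruyer, and Mudarra \cite{ALM2} wrote down an extension as a partial gradient of a convex envelope, and Parusi\'nski and Rainer \cite[Section~4]{PR} observed that this formula preserves definability. The work in that approach is done by a sharp $C^{1,1}$ extension theorem for $1$-jets \cite[Theorem~3.4]{ALM1}. This is proved by reduction to convex jets, and then by establishing the differentiability of a convex envelope and a Lipschitz bound for its gradient.

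The purpose of this note is to show that all of these tools can be dispensed with. Suppose $L=1$ and $S\neq\emptyset$. Our proof consists in checking the following recipe:
\begin{quote}
{\it For $x\in R^m$, let $(u,v)\in R^m\times R^n$ be the point at which
$$\sup_{a\in S}\big(\norm{v-f(a)}^2-\norm{u-a}^2\big)+2\norm{u-x}^2$$
is least, and put $F(x):=v$.}
\end{quote}
That $F$ extends $f$ is seen by taking $a=x$. That $F$ is $1$-Lipschitz is seen by adding two inequalities, whereupon the suprema cancel. No derivatives, convex envelopes, duality, compactness, or one-point extensions occur.

The ingredients of the recipe have a history. The supremum is the analogue of the Fitzpatrick function which Reich and Simons \cite{RS} combined with Fenchel duality to obtain one-point extensions. The addition of two inequalities is Moreau's argument \cite{Moreau} for the non-expansiveness of proximal maps. Moreover, for $R=\R$ our $F$ is the same map as that of \cite{ALM2} (see the remarks in Section~\ref{sec:Kirszbraun}). For finite $S\subseteq\R^m$, Murari, Furuya, and Sch\"onlieb \cite[Proposition~2.2]{MFS} recently rewrote that map in a proximal form which is equivalent to the recipe above; they quote from \cite{ALM2} that it is a $1$-Lipschitz extension. (Proximal maps are also used to interpolate finite data in \cite{Goujon}.) Thus our contribution is the proof rather than the map: taken as a definition, the minimization can be justified directly, for arbitrary definable $S$ and in every definably complete structure.

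The proof of Theorem~\ref{thm:Kirszbraun} in \cite{AF} depends on the second main result of that paper, a definable form of Helly's Theorem. We have no need for it, but it follows quickly from our first lemma, so we prove it as well:

\begin{ther}\label{thm:Helly}
Let $\mathfrak R$ be definably complete, and let $\mathcal C$ be a definable family of closed bounded convex subsets of $R^n$ such that any $n+1$ or fewer members of $\mathcal C$ have a common point. Then all members of $\mathcal C$ have a common point.
\end{ther}

\subsection*{Organization of the paper}
Section~\ref{sec:Preliminaries} contains two lemmas on the existence of limit points and minima. Theorem~\ref{thm:Kirszbraun} is proved in Section~\ref{sec:Kirszbraun}; these two sections use no outside results. Theorem~\ref{thm:Helly} is proved in Section~\ref{sec:Helly}. In Section~\ref{sec:Variants} we recover the refinements of Theorem~\ref{thm:Kirszbraun} given in \cite{AF}, and answer a question from that paper about locally definable maps.

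\subsection*{Conventions and notations}
From now on $\mathfrak R$ is definably complete. Definitions may involve parameters, and $\varepsilon$, $\lambda$, $t$ range over $R$. We write $\langle x,y\rangle$ for the dot product on $R^k$ and $\norm{x}=\sqrt{\langle x,x\rangle}$. A map is {\bf non-expansive} if it is $1$-Lipschitz. A set $X\subseteq R^k$ has {\bf diameter at most $\varepsilon$} if $\norm{z-w}\leq\varepsilon$ for all $z,w\in X$.

Put $R_\infty=R\cup\{+\infty\}$, so that every non-empty definable subset of $R$ has a supremum in $R_\infty$. A function $E\colon R^k\to R_\infty$ is {\bf definable} if the set $\{(z,t):E(z)\leq t\}$ is, and {\bf convex} if $E(\lambda z+(1-\lambda)w)\leq\lambda E(z)+(1-\lambda)E(w)$ for all $z,w\in R^k$ and $0<\lambda<1$. Its {\bf sublevel sets} are the sets $\{z:E(z)\leq t\}$.

\section{Preliminaries}\label{sec:Preliminaries}

\noindent
Both lemmas in this section are familiar for $R=\R$. The first is a form of Cantor's Intersection Theorem; compare \cite[Lemma~1.9]{Miller}.

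\begin{lemma}\label{lem:Cantor}
Let $\mathcal F$ be a definable family of non-empty closed subsets of $R^k$, any two of which meet. Suppose that for each $\varepsilon>0$, some member of $\mathcal F$ has diameter at most $\varepsilon$. Then $\bigcap\mathcal F\neq\emptyset$.
\end{lemma}
\begin{proof}
For $i=1,\dots,k$, let $T_i$ be the definable set of all $t$ such that some member of $\mathcal F$ is contained in $\{w\in R^k:w_i\geq t\}$. Let $X\in\mathcal F$ have diameter at most $\varepsilon$, and let $z\in X$. Then $z_i-\varepsilon\in T_i$, and $z_i+\varepsilon$ is an upper bound for $T_i$, because every member of $\mathcal F$ meets $X$. So $p_i:=\sup T_i$ lies in $R$, and $|p_i-z_i|\leq\varepsilon$ for all such $\varepsilon$, $X$, and $z$. Each $Y\in\mathcal F$ meets each such $X$, hence has points arbitrarily close to $p=(p_1,\dots,p_k)$. As $Y$ is closed, $p\in Y$.
\end{proof}

\begin{lemma}\label{lem:min}
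Let $E\colon R^k\to R_\infty$ be definable, bounded from below, and finite at some point. Suppose that the sublevel sets of $E$ are closed and that $z\mapsto E(z)-\norm{z}^2$ is convex. Then $E$ attains its minimum at a unique point $p$, and
\begin{equation}\label{eq:growth}
\norm{z-p}^2\leq E(z)-E(p)\qquad\text{for all $z\in R^k$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu:=\inf E\in R$. For $z,w\in R^k$ and $0<\lambda<1$ we have the identity
$$\norm{\lambda z+(1-\lambda)w}^2=\lambda\norm{z}^2+(1-\lambda)\norm{w}^2-\lambda(1-\lambda)\norm{z-w}^2.$$
Adding it to the convexity inequality for $E-\norm{\,\cdot\,}^2$, and using $E\geq\mu$, we get
\begin{equation}\label{eq:convex}
\lambda(1-\lambda)\norm{z-w}^2\leq\lambda\big(E(z)-\mu\big)+(1-\lambda)\big(E(w)-\mu\big).
\end{equation}
The sets $\{z:E(z)\leq\mu+\varepsilon^2\}$, where $\varepsilon>0$, are non-empty, closed, and nested. By \eqref{eq:convex} with $\lambda=\frac12$, they have diameter at most $2\varepsilon$. Lemma~\ref{lem:Cantor} gives a point $p$ in all of them, so $E(p)=\mu$. Now put $w=p$ in \eqref{eq:convex}, divide by $\lambda$, and let $\lambda\to0^+$. This gives \eqref{eq:growth}, which implies uniqueness.
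\end{proof}

\section{Proof of Theorem~\ref{thm:Kirszbraun}}\label{sec:Kirszbraun}

\noindent
If $S=\emptyset$ or $L=0$, then a constant map will do. So, dividing $f$ by $L$, we may assume that $S\neq\emptyset$ and $f$ is non-expansive. For $x,u\in R^m$ and $v\in R^n$ define the following elements of $R_\infty$:
\begin{align*}
\varphi(u,v)&:=\sup_{a\in S}\big(\norm{v-f(a)}^2-\norm{u-a}^2\big),\\
E_x(u,v)&:=\varphi(u,v)+2\norm{u-x}^2.
\end{align*}
Since $f$ is non-expansive, $\varphi(a,f(a))=0$ for every $a\in S$.

\subsection*{Definition of $F$}
Expanding the squares shows that $E_x(u,v)$ is $\norm{u}^2+\norm{v}^2$ plus a supremum of affine functions of $(u,v)$. Hence $E_x-\norm{\,\cdot\,}^2$ is convex, and the sublevel sets of $E_x$ are closed. Pick any $a\in S$. Then $E_x$ is finite at $(a,f(a))$, and it is bounded from below, because
$$E_x(u,v)\geq 2\norm{u-x}^2-\norm{u-a}^2\geq-2\norm{x-a}^2.$$
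So Lemma~\ref{lem:min} applies to $E_x$. Let $(u,v)$ be the unique point where $E_x$ attains its minimum, and set $F(x):=v$. This description is first-order, so $F\colon R^m\to R^n$ is definable.

\subsection*{$F$ extends $f$}
Let $x\in S$. Taking $a=x$ in the supremum gives
$$E_x(u,v)\geq\norm{v-f(x)}^2+\norm{u-x}^2\geq0=E_x(x,f(x))\qquad\text{for all $u$, $v$.}$$
Thus the minimum is attained at $(x,f(x))$, and $F(x)=f(x)$.

\subsection*{$F$ is non-expansive}
Let $x,x'\in R^m$, and let $z=(u,v)$ and $z'=(u',v')$ minimize $E_x$ and $E_{x'}$, respectively. Then $\varphi(z)$ and $\varphi(z')$ are finite, and by \eqref{eq:growth},
$$\norm{z-z'}^2\leq E_x(z')-E_x(z),\qquad\norm{z-z'}^2\leq E_{x'}(z)-E_{x'}(z').$$
Add these inequalities and divide by $2$. The values of $\varphi$ cancel, and we are left with
\begin{align*}
\norm{u-u'}^2+\norm{v-v'}^2&\leq\norm{u'-x}^2-\norm{u-x}^2+\norm{u-x'}^2-\norm{u'-x'}^2\\
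&=2\langle u-u',x-x'\rangle\\
&\leq\norm{u-u'}^2+\norm{x-x'}^2.
\end{align*}
Therefore $\norm{F(x)-F(x')}=\norm{v-v'}\leq\norm{x-x'}$. \qed

\begin{remarks}\mbox{}
\begin{enumerate}
\item The dimensions $m$ and $n$ matter only in Lemma~\ref{lem:Cantor}. If that lemma is replaced by the usual Cantor Intersection Theorem for complete metric spaces, the same argument proves Kirszbraun's Theorem for maps between real Hilbert spaces.
\item Let $R=\R$ and $L=1$. The extension in \cite{ALM2} sends $x$ to the $\R^n$-component of $\nabla g^{**}(x,0)$, where $*$ denotes the Fenchel conjugate and
$$g(y,w)=\inf_{a\in S}\big(\langle f(a),w\rangle+\tfrac12\norm{y-a}^2\big)+\tfrac12\norm{y}^2+\norm{w}^2.$$
Completing squares, as is done for finite $S$ in \cite{MFS}, gives $4g^*=E_0$. Hence $E_x(u,v)=4\big(g^*(u,v)-\langle u,x\rangle\big)+2\norm{x}^2$, which is least at $\nabla g^{**}(x,0)$. So the two extensions agree.
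\end{enumerate}
\end{remarks}

\section{Proof of Theorem~\ref{thm:Helly}}\label{sec:Helly}

\noindent
For finite families the theorem is classical and holds over any ordered field. We include Radon's proof \cite{Radon}.

\begin{lemma}\label{lem:finite}
If any $n+1$ or fewer of the convex sets $C_1,\dots,C_r\subseteq R^n$ have a common point, then all of them do.
\end{lemma}
\begin{proof}
We may assume $r\geq n+2$, and by induction on $r$ we may choose points $x_i\in\bigcap_{j\neq i}C_j$. There are $\lambda_1,\dots,\lambda_r\in R$, not all zero, with $\sum_i\lambda_i=0$ and $\sum_i\lambda_ix_i=0$. Scale them so that the positive ones have sum $1$. Then
$$y:=\sum_{\lambda_i>0}\lambda_ix_i=\sum_{\lambda_i<0}(-\lambda_i)x_i.$$
For each $j$, one of these two convex combinations omits the index $j$, so $y\in C_j$.
\end{proof}

To pass to definable families we adapt the argument by which Lang and Schroeder \cite{LS} intersect closed bounded convex sets in spaces of non-positive curvature; see also \cite[Appendix~B]{AKP}. We may assume $n\geq1$ and $\mathcal C\neq\emptyset$. Let $\mathcal D$ be the definable family of all intersections of $n$ members of $\mathcal C$, repetitions allowed, and put
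$$\delta(D):=\inf_{z\in D}\norm{z}^2\quad\text{for $D\in\mathcal D$,}\qquad\varrho:=\sup_{D\in\mathcal D}\delta(D).$$
Here $\varrho$ is finite, since every $D\in\mathcal D$ meets a fixed member of $\mathcal C$, which is bounded. For $\varepsilon>0$, the ball $B_\varepsilon:=\{z:\norm{z}^2\leq\varrho+\varepsilon^2\}$ meets every $D\in\mathcal D$. So by Lemma~\ref{lem:finite}, any finitely many members of $\mathcal C$ have a common point in $B_\varepsilon$. As these balls are nested,
$$\mathcal F:=\{D\cap B_\varepsilon:D\in\mathcal D,\ \varepsilon>0\}$$
is a definable family of non-empty closed sets, any two of which meet.

Given $\varepsilon>0$, choose $D\in\mathcal D$ with $\delta(D)\geq\varrho-\varepsilon^2$. If $z,w\in D\cap B_\varepsilon$, then $\frac12(z+w)\in D$, and hence
$$\norm{z-w}^2=2\norm{z}^2+2\norm{w}^2-4\norm{\tfrac12(z+w)}^2\leq4(\varrho+\varepsilon^2)-4(\varrho-\varepsilon^2)=8\varepsilon^2.$$
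So Lemma~\ref{lem:Cantor} gives a point of $\bigcap\mathcal F$. Since $\mathcal C\subseteq\mathcal D$, this point lies in $\bigcap\mathcal C$. \qed

\section{Some Variants}\label{sec:Variants}

\subsection{Parameters and range}
In \cite[Section~5]{AF}, Theorem~\ref{thm:Kirszbraun} is strengthened in two ways. The map constructed in Section~\ref{sec:Kirszbraun} already has both properties.

\begin{corollary}
If $f$ and $L$ in Theorem~\ref{thm:Kirszbraun} vary in a definable family, then the extensions $F$ can be taken to form a definable family.
\end{corollary}
\begin{proof}
A single first-order formula defines $F$ in terms of $f$ and $L$. (Take $F=0$ if $S=\emptyset$, and let $F$ be the constant value of $f$ if $S\neq\emptyset$ and $L=0$.)
\end{proof}

\begin{corollary}
If $S\neq\emptyset$, then $F$ takes its values in the closure $C$ of the convex hull of $f(S)$.
\end{corollary}
\begin{proof}
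We may assume $L=1$. By Carath\'eodory's Theorem, which holds over every ordered field, each point of the convex hull of $f(S)$ is a convex combination of $n+1$ points of $f(S)$. So the closed convex set $C$ is definable. Let $(u,v)$ minimize $E_x$. Apply Lemma~\ref{lem:min} to the function which equals $\norm{y-v}^2$ for $y\in C$ and $+\infty$ elsewhere. We obtain $p\in C$ with $\norm{y-p}\leq\norm{y-v}$ for all $y\in C$, in particular for all $y\in f(S)$. Then $E_x(u,p)\leq E_x(u,v)$, so $v=p\in C$ by uniqueness.
\end{proof}

\subsection{Locally definable maps}
Suppose $R=\R$. A map is {\bf locally definable} if each point of the ambient space of its graph is the center of a ball that meets the graph in a definable set. It is asked in \cite[Section~6.1]{AF} whether Theorem~\ref{thm:Kirszbraun} remains true for such maps. Our formula does not apply, since the supremum involves all of $S$ at once. In fact the answer is negative whenever $\mathfrak R$ is o-minimal, and in particular for subanalytic maps.

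\begin{example}
Let $h(t)$ be the distance from $t\in\R$ to $\{\frac12,\frac14,\frac16,\dots\}$, and put
$$S:=\big\{(\pm k,1/k):k=1,2,\dots\big\},\qquad f(s,t):=(s,h(t))\quad\text{for $(s,t)\in S$.}$$
Then $f$ is non-expansive, and it is locally definable because each ball contains only finitely many points of its graph. Let $F=(F_1,F_2)\colon\R^2\to\R^2$ be a non-expansive extension of $f$. The point $F(0,1/k)$ has distance at most $k$ from both of the points $(\pm k,h(1/k))$, so it is their midpoint $(0,h(1/k))$. Thus $F_2(0,1/k)=0$ exactly when $k$ is even. If $F$ were locally definable, then by continuity of $F$, the set $\{t\in(0,\varepsilon):F_2(0,t)=0\}$ would be definable for small $\varepsilon>0$. It has infinitely many connected components, so this is impossible if $\mathfrak R$ is o-minimal.
\end{example}

\end{document}
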